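# A short proof of Rosendal's finite approximation theorem via the supremum norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosendal proved that all products of finitely generated subgroups of a group are profinitely closed if and only if all its isometric actions are finitely approximable. We give a short, self-contained proof. In each direction we write down finitely many functions and measure their distances in the supremum norm, so no metric has to be constructed.

## 1. Introduction

The *profinite topology* on a group $G$ has as a basis the cosets $gK$ of the subgroups $K$ of finite index. The group has *property (RZ)* if every product $H_1\cdots H_n$ of finitely generated subgroups is closed in this topology.

An isometric action of $G$ on a metric space $X$ is *finitely approximable* if, for all finite $A\subseteq X$ and $F\subseteq G$, there are a finite metric space $Y$ with an isometric $G$-action and a distance-preserving map $\pi\colon A\to Y$ such that
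$$\pi(fa)=f\pi(a)\qquad\text{whenever } f\in F \text{ and } a,\,fa\in A.$$

If $G$ acts on a set $\Omega$, let $\ell^\infty(\Omega)$ be the space of bounded real functions on $\Omega$ with the supremum norm. Then $G$ acts on it isometrically by $(gu)(\omega)=u(g^{-1}\omega)$. We let $G$ act on itself by left multiplication.

**Theorem.** *For any group $G$ the following are equivalent.*

- (a) *$G$ has property (RZ).*
- (b) *Every isometric action of $G$ on a metric space is finitely approximable.*
- (c) *The action of $G$ on $\ell^\infty(G)$ is finitely approximable.*

The equivalence of (a) and (b), stated for countable groups, is the main theorem of Rosendal [8]. The implication (b)⇒(c) is trivial. We prove (a)⇒(b) in §2 and (c)⇒(a) in §3, without using any of the results cited below.

### Previous work

Ribes and Zalesskiĭ [7] proved (a) for free groups. Herwig and Lascar [4] connected that theorem with the extension of partial automorphisms. Using their work, Solecki [10] proved his extension theorem for partial isometries, which amounts to (b) for free groups. Other proofs of Solecki's theorem were given by Pestov [6], Sabok [9, §8], and Etedadialiabadi and Gao [3]. Hubička, Konečný and Nešetřil [5] gave a purely combinatorial one.

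For general groups, the only proof of the equivalence that I know of is Rosendal's. Doucha and Malicki [2] adapted its technique to other structures. Alekseev and Thom [1] proved a version of (b) with an error $\varepsilon$ for all residually finite groups.

The constructions in [8], [3] and [1] all choose a normal subgroup of finite index and build a path metric on a finite quotient. In [8], one rounds the metric to a finite set of values, rewrites $X$ as a union of coset spaces, and encodes distances by families of double cosets. One then transfers these families to the quotient, and checks that the resulting metric and embedding are well defined and have the required properties. The converse uses a second path metric, on a coset graph.

### What is new

* **For (a)⇒(b),** one formula, (3), maps $A$ into $\ell^\infty(\Omega)$ for a finite $G$-set $\Omega$. One inequality, (4), gives both equivariance and the upper bound on distances, and the lower bound is read off a single coordinate. There is no rounding, no orbit decomposition, no normal subgroup and no transfer to a quotient. There are also no metric axioms or independence of representatives to check.
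* **For the converse,** the explicit functions $i+\mathbf 1_{H_i\cdots H_n}$ replace the coset graph and the analysis of its paths. This also shows that the single action in (c) suffices.

Several ingredients are known. The idea that short paths are described by finitely many products of cosets comes from [4, 8]. The edge lengths in §2 resemble those in [1], and finite generation is proved by Schreier's classical argument. Formula (3) is modelled on the Fréchet–Kuratowski embedding. The closing stabiliser argument of §3 follows [8].

### An inequality

For any isometric action, any points $z_0,\dots,z_k$ and any $g_1,\dots,g_k\in G$,
$$d(z_0,\;g_1\cdots g_kz_k)\le\sum_{i=1}^k d(z_{i-1},\,g_iz_i).\tag{1}$$
This is the triangle inequality along the sequence $z_0,\ g_1z_1,\ g_1g_2z_2,\dots$

## 2. Proof that (a) implies (b)

Let $G$ act isometrically on $(X,d)$, and let $A\subseteq X$ and $F\subseteq G$ be finite. We may assume that $A\ne\emptyset$ and $1\in F=F^{-1}$. Put $D=\operatorname{diam}A$.

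Regard each triple $(a,f,b)\in A\times F\times A$ as an *edge* from $a$ to $b$, with *label* $f$ and *length* $d(a,fb)$. Its reverse $(b,f^{-1},a)$ has the same length. The label of a walk is the ordered product of its edge labels, and its length is the sum of its edge lengths. Empty walks have label $1$ and length $0$.

Call a walk from $a$ to $b$ a *shortcut* if its length is less than $d(a,b)$. Let $S\subseteq G$ be the set of labels of all shortcuts. By (1), a walk from $a$ to $b$ with label $g$ has length at least $d(a,gb)$. Hence $1\notin S$.

**Step 1: $S$ is closed.** Let $T_{ab}$ be the set of labels of walks of length $0$ from $a$ to $b$. Walks can be concatenated and reversed, so $T_{aa}$ is a subgroup and $T_{ab}=T_{aa}t$ for any $t\in T_{ab}$.

The group $T_{aa}$ is finitely generated. Indeed, choose $t_b\in T_{ab}$ whenever this set is nonempty, with $t_a=1$. Each edge $(b,f,c)$ of length $0$ between such vertices gives an element $t_bft_c^{-1}\in T_{aa}$. These finitely many elements generate $T_{aa}$, because their product along a walk of length $0$ from $a$ to $a$ telescopes to its label.

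Define the *type* of a walk to be its endpoints $a,b$ together with the ordered list $(b_1,f_1,c_1),\dots,(b_m,f_m,c_m)$ of its edges of positive length. The type determines whether the walk is a shortcut. Since the graph is finite and shortcuts have length less than $D$, they have only finitely many types. The labels of the walks of one type form the set
$$T_{ab_1}\,f_1\,T_{c_1b_2}\,f_2\cdots f_m\,T_{c_mb},\tag{2}$$
read as $T_{ab}$ if $m=0$. Moving constants to the left by the rule $Ht=t(t^{-1}Ht)$ shows that (2) is a translate of a product of $m+1$ finitely generated subgroups. It is therefore closed by (RZ), and $S$ is a finite union of such sets.

**Step 2: the embedding.** As $S$ is closed and $1\notin S$, some subgroup $K$ of finite index is disjoint from $S$. Let $G$ act on the finite set $\Omega=(G/K)\times A$ through the first factor. Define $\pi\colon A\to\ell^\infty(\Omega)$ by
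$$\pi(a)(gK,c)=\inf\Big(\{D\}\cup\{\text{lengths of walks from $a$ to $c$ with label in } gK\}\Big).\tag{3}$$
The invariant set $Y=G\pi(A)$ is finite, because $G$ acts by permuting finitely many coordinates.

Let $a,b\in A$ and $f\in F$. Prefixing the edge $(a,f,b)$ to a walk from $b$ to $c$ with label in $f^{-1}gK$ gives a walk from $a$ to $c$ with label in $gK$. Since also $\pi(a)\le D$, we get
$$\pi(a)\le f\pi(b)+d(a,fb)$$
pointwise. The reverse edge gives $\pi(b)\le f^{-1}\pi(a)+d(a,fb)$. Applying $f$ to the second inequality and combining the two, we obtain
$$\|\pi(a)-f\pi(b)\|\le d(a,fb).\tag{4}$$

If $fb\in A$, taking $a=fb$ in (4) gives $\pi(fb)=f\pi(b)$. Taking $f=1$ gives $\|\pi(a)-\pi(b)\|\le d(a,b)$.

For the opposite inequality, evaluate at $(K,b)$. The empty walk gives $\pi(b)(K,b)=0$. On the other hand $\pi(a)(K,b)\ge d(a,b)$, because $D\ge d(a,b)$ and no shortcut has its label in $K$. So $\pi\colon A\to Y$ preserves distances. ∎

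## 3. Proof that (c) implies (a)

Let $H_1,\dots,H_n$ be finitely generated subgroups, and let $g\notin H_1\cdots H_n$. For $1\le i\le n$ put
$$P_i=H_iH_{i+1}\cdots H_n,\qquad x_i=i+\mathbf 1_{P_i}\in\ell^\infty(G),$$
where $\mathbf 1_{P_i}$ is the indicator function of $P_i$.

Since $H_iP_i=P_i$, the group $H_i$ fixes $x_i$. Since $P_{i+1}\subseteq P_i$, the function $x_{i+1}-x_i$ takes values in $\{0,1\}$. Finally, $(gx_n)(g)=x_n(1)=n+1$, whereas $x_1(g)=1$. Thus
$$\|x_i-x_{i+1}\|\le1\quad(i<n),\qquad \|x_1-gx_n\|\ge n.\tag{5}$$

Apply (c) to $A=\{x_1,\dots,x_n,gx_n\}$ and a finite set $F$ containing $g$ and generators of every $H_i$. This gives $\pi\colon A\to Y$ with $Y$ finite. Put $y_i=\pi(x_i)$.

The generators of $H_i$ fix $y_i$, so $H_i$ does too. Also $\pi(gx_n)=gy_n$. By (5), we have $d(y_i,y_{i+1})\le 1$ and $d(y_1,gy_n)\ge n$. For any $h_i\in H_i$, inequality (1) now gives
$$d(y_1,\,h_1\cdots h_ny_n)\le d(y_1,h_1y_1)+\sum_{i=2}^n d(y_{i-1},h_iy_i)\le n-1.$$
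Hence $h_1\cdots h_ny_n\ne gy_n$.

The stabiliser $K$ of $y_n$ has finite index, and we have just shown that $gK$ is disjoint from $H_1\cdots H_n$. So this product is closed. ∎

## 4. Distance sets

The same proof yields the two refinements that Rosendal notes alongside his theorem.

**Rational distances.** Only finitely many numbers below $D$ are lengths of walks, so the infimum in (3) is attained. If the distances of $X$ lie in an additive subgroup of $\mathbb R$, such as $\mathbb Q$, then so do those of $Y$. This is the form used in [8] for the rational Urysohn space.

**A fixed number of factors.** The following is stated in [8], where the forward implication is left to the reader.

**Corollary.** *Let $n\ge1$. All products of $n$ finitely generated subgroups of $G$ are closed if and only if every isometric action of $G$ on a space with distances in $\{0,\dots,n\}$ is finitely approximable. In that case $Y$ can also be taken with distances in $\{0,\dots,n\}$.*

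*Proof.* For such a space, a shortcut has at most $n-1$ edges of positive length. So (2) involves at most $n$ subgroups, and we can pad with trivial subgroups to get exactly $n$. Thus §2 applies. The functions (3) take values in $\{0,\dots,n\}$, and hence so does the metric of $Y$.

Conversely, run §3 in the space of integer-valued functions in $\ell^\infty(G)$, with the invariant metric $\min(n,\|x-y\|)$. The estimates (5) still hold for this metric. ∎
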